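\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ot}{\widetilde O}
\newcommand{\tg}{\tilde g}

\begin{document}

\title{The speed of adaptation and its oscillations\\ in a large sexual population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study a Wright--Fisher population of size $N$ in which beneficial
  mutations with selection coefficients of order $s$ arise at unlinked
  loci, with probability $U$ per birth. For moderately strong
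  selection and fixed $\theta=2NUs^2$, the number of competing sweeps
  diverges with $N$. We prove that on the time scale $\log(Ns)/s$ the
  speed of adaptation converges to the solution of a delay equation,
  which we solve for equal selection coefficients. The steady state
  predicted by Weissman and Barton, whose speed grows like
  $\frac14\log\theta$, is approached if and only if $\theta\le e/4$.
  Above this threshold the population adapts in periodic bursts, and
  its average speed grows like $\theta/2$.
\end{abstract}

{\small\noindent Keywords: Competing sweeps; Fisher--Muller effect;
  reproductive value; delay equation

\noindent AMS Subject Classification: 92D15 (Primary); 60K35, 92D10
(Secondary)}

\section{Introduction}
A mutant with a small selective advantage $s$ fixes with probability
about $2s$ \citep{Ha27}, and in a population of size $N$ it needs about
$\log(Ns)/s$ generations to become common. Suppose that such mutants
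arise with probability $U$ per birth. If they spread independently, log
fitness would grow at speed $\theta=2NUs^2$. In fact they compete
\citep{HR66}. One of the main explanations for sex, going back to
\cite{Fi30} and \cite{Mu32}, is that recombination eases this
competition. To assess it, one has to know how fast a recombining
population adapts.

For two competing sweeps with recombination, fixation probabilities and
times were obtained by \cite{CEY12}, \cite{BP16} and \cite{Ud19}. For
recurrent sweeps without recombination, the speed was studied by
\cite{YEC10}, \cite{DM11}, \cite{Sc17} and \cite{He24}. With both
recurrent sweeps and recombination, the available theory is heuristic.
Following \cite{Ba95}, both \cite{NSF10} and \cite{WB12} compute the
fixation probability of a new mutant against a steady background of
other sweeps, and then close the system by self-consistency. For the
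Wright--Fisher model with unlinked loci, \cite{WB12} find that a
variance $v$ in log fitness lowers the fixation probability by the
factor $e^{-4v}$. The variance also equals the speed, so the speed
should be the solution of
\begin{equation}\label{eq:WB}
  v_*=\theta e^{-4v_*}.
\end{equation}
In both analyses the speed grows only logarithmically with the mutation
supply.

Here we derive the speed from the individual-based model, in a limit
where of order $s^{-2}$ sweeps are under way at once. We show that (i)
the speed converges to the solution of a delay equation; (ii) the
prediction \eqref{eq:WB} is correct for $\theta\le e/4$; (iii) for equal
selection coefficients and $\theta>e/4$, the steady state is unstable
and the population oscillates, with an explicit and strictly larger
average speed; (iv) for large $\theta$ the average speed is
\emph{linear} in the mutation supply, also for a class of random
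selection coefficients.

Our method is to weight every individual by the square of its fitness.
This weight is the reproductive value in the infinitesimal model
\citep{BE11,WB12}, and the resulting factor $4$ in the effective
population size goes back to \cite{Ro61}. We use the weight as an exact
change of measure, which turns large fitness differences into a small
bias in Mendelian segregation. Related limits with many loci are the
infinitesimal model, derived by \cite{BEV17}, and the mean-field
diffusion of \cite{CLS25}. In our setting each allele has to be followed
from a single copy, over a number of generations that is polynomial in
$N$, and interference persists in the limit.

Section~\ref{S:model} contains the model, the results and heuristics.
The weighted population is analysed in Section~\ref{S:weight}.
Section~\ref{S:aux} treats very rare alleles and the deterministic
equations, and Section~\ref{S:proofs} completes the proofs.

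\section{Model and main results}\label{S:model}
\subsection{Recurrent competing sweeps}
Fix $\eta\in(0,1/4)$ and let $s=s_N$ satisfy
\[
  N^{-1/2+\eta}\le s\le N^{-\eta}.
\]
This is the range of moderately strong selection of \cite{Bo21}. Set
$T:=\log(Ns)/s$. Let $\nu$ be a probability measure on
$[a_-,a_+]\subset(0,\infty)$, normalised by $\int a^2\nu(da)=1$. Let
$\theta:[0,\infty)\to[0,\infty)$ be bounded with finitely many
discontinuities, and put $U_t:=\theta(t/T)/(2Ns^2)$.

Every mutation occurs at a locus $i$ of its own and has selection
coefficient $s_i=sa_i$. A genotype is a vector $g=(g_i)$, where $g_i=1$
if mutation $i$ is present and $g_i=0$ otherwise. Its fitness is
$e^{z(g)}$ with $z(g):=\sum_is_ig_i$. Generation $0$ consists of $N$
haploid individuals without mutations. The $N$ individuals of generation
$t+1$ are produced independently as follows.
\begin{enumerate}
\item \emph{Selection.} Two parents are drawn from generation $t$,
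  independently and with probabilities proportional to fitness.
\item \emph{Free recombination.} Independently at each locus, the child
  copies one of the two parents, each with probability $1/2$.
\item \emph{Mutation.} With probability $U_t$ the child receives a new
  mutation $i$, with $a_i$ drawn independently from $\nu$.
\end{enumerate}
We write $\overline w_t$ for the mean fitness of generation $t$ and call
$\Delta_t:=\log(\overline w_{t+1}/\overline w_t)$ the speed of
adaptation.

\subsection{Main results}
Let $v$ be the solution of
\begin{equation}\label{eq:delay}
  v(\tau)=\int a^2\,\theta(\tau-1/a)\,e^{-4v(\tau-1/a)}\,\nu(da),
  \qquad\tau\ge0,
\end{equation}
where $\theta=v=0$ on $(-\infty,0)$. It is determined successively on
intervals of length $1/a_+$. Let $\mathcal N$ be the smallest set that
contains $0$ and the discontinuities of $\theta$ and is closed under
adding $1/a$ for every atom $a$ of $\nu$. This set is countable.

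\begin{theorem}[Convergence of the speed]\label{T1}
  Let $\tau>0$. As $N\to\infty$, in probability,
  \[
    \frac1T\log\overline w_{\lfloor\tau T\rfloor}\to\int_0^\tau v(r)\,dr.
  \]
  If $\tau\notin\mathcal N$, then both $\Delta_{\lfloor\tau T\rfloor}$
  and the variance of $z$ among the individuals of generation
  $\lfloor\tau T\rfloor$ converge in probability to $v(\tau)$.
\end{theorem}

For constant $\theta>0$, let $\underline V(\theta)$ and
$\overline V(\theta)$ be the lower and upper limits of
$\frac1\tau\int_0^\tau v(r)dr$ as $\tau\to\infty$. If they agree, we
write $V(\theta)$ for this \emph{average speed}.

\begin{theorem}[Equal selection coefficients]\label{T2}
  Let $\nu=\delta_1$ and let $\theta>0$ be constant.
  \begin{enumerate}
  \item If $\theta\le e/4$, then $v(\tau)\to v_*$ as $\tau\to\infty$,
    and $V(\theta)=v_*$.
  \item If $\theta>e/4$, let $b>0$ be the unique solution of
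    \begin{equation}\label{eq:b}
      \frac{b}{\sinh b}\,e^{b\coth b}=4\theta.
    \end{equation}
    Then $v$ is constant on each interval $[n,n+1)$, $n=0,1,\dots$. Its
    value there tends to $\frac b4(\coth b-1)$ along even $n$ and to
    $\frac b4(\coth b+1)$ along odd $n$. Moreover,
    \[
      V(\theta)=\frac b4\coth b>v_*,\qquad
      \lim_{\theta\to\infty}\frac{V(\theta)}\theta=\frac12.
    \]
  \end{enumerate}
\end{theorem}

\begin{theorem}[Random selection coefficients]\label{T3}
  Let $\theta>0$ be constant.
  \begin{enumerate}
  \item For every $\nu$ we have $\underline V(\theta)\ge v_*$. If
    $\theta\le e/4$, then $v(\tau)\to v_*$ as $\tau\to\infty$.
  \item If $a_-<a_+$ and $\nu$ has a strictly positive Lipschitz density
    on $[a_-,a_+]$, then
    \[
      \lim_{\theta\to\infty}\frac{\underline V(\theta)}\theta
      =\lim_{\theta\to\infty}\frac{\overline V(\theta)}\theta
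      =\frac{a_-}{a_-+a_+}.
    \]
  \end{enumerate}
\end{theorem}

\begin{remark}[Other initial conditions]
  The oscillation does not depend on starting without variation. Let
  $\nu=\delta_1$, and let the mutation supply equal some $x\ge0$ on
  $[0,1)$ and $\theta>e/4$ afterwards. Then $v=x$ on $[1,2)$. For
  $x=v_*$ the population stays in the steady state. For every other
  $x$, however close to $v_*$, Lemma~\ref{l:map} gives the oscillation
  and the average speed of Theorem~\ref{T2}.2.
\end{remark}

\begin{remark}[Comparison with \cite{WB12}]
  Theorem~\ref{T1} confirms the factor $e^{-4v}$. What fails for large
  $\theta$ is the assumption of a steady state. For $\nu=\delta_1$ and
  $\theta=5$, say, $v_*\approx0.55$ while $V(\theta)\approx2.5$. Square
  waves are a classical effect of delayed negative feedback
  \citep{MN86}. Oscillations of a different kind, for two chromosomes
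  and very rare sex, were described by \cite{PF19}.
\end{remark}

\begin{remark}[Scope]
  As in \cite{Sc17} and \cite{He24}, we let $N\to\infty$ before the
  rescaled time tends to infinity. We do not prove that these limits can
  be interchanged. Linked loci and the facultatively sexual models of
  \cite{NSF10} are not covered.
\end{remark}

\subsection{Heuristics}
The following arguments explain the results and are not used in the
proofs.

\subsubsection*{\dots on the fixation probability}
An advantage $z$ in log fitness is halved in each generation by
recombination. An individual therefore contributes to the distant future
in proportion to $e^{z+z/2+\cdots}=e^{2z}$. If $z$ is normal with
variance $v$, these contributions, normalised to mean one, have second
moment $e^{4v}$. Each locus then feels the genetic drift of a population
of size $Ne^{-4v}$, and a mutant with advantage $sa$ establishes with
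probability $2sa\,e^{-4v}$.

\subsubsection*{\dots on the delay}
The fate of the mutant is settled within $O(1/s)$ generations. It then
grows at rate $sa$, whatever the value of $v$, and becomes common after
$T/a$ generations. Only then does it add to the variance and raise the
mean log fitness by $sa$. Multiplying $NU$, $2sa\,e^{-4v}$ and $sa$
gives \eqref{eq:delay}.

\subsubsection*{\dots on the oscillations}
For $\nu=\delta_1$ we get $v(\tau+1)=\theta e^{-4v(\tau)}$. This map has
slope $-4v_*$ at its fixed point, which is below $-1$ exactly when
$\theta>e/4$. For large $\theta$, mutants establish freely during one
epoch of $T$ generations. They sweep during the next epoch and prevent
almost all new establishment, so the epoch after that is quiet again.
Interference thus wastes only half of the mutation supply.

\section{The population weighted by reproductive value}\label{S:weight}
We fix $\tau_0>0$ and only consider times $t\le\tau_0T$, so that there
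are at most $N^2$ loci. Set
\[
  \bar v:=1+\sup\theta,\qquad \ell:=N^\varepsilon,\qquad
  h:=\frac1{N\sqrt s},
\]
with a small $\varepsilon>0$. All estimates are for large $N$. The
constants $c,C$ and those in $O(\cdot)$ may depend on
$\eta,\nu,\bar v,\tau_0$ and $\varepsilon$. We write $\Ot(B)$ for a
quantity of norm at most $\ell^kB$, where $k$ is a numerical constant
\emph{that does not depend on $\varepsilon$}. Only finitely many $k$
occur, so we may take $\varepsilon$ so small that $\Ot(s^{1/4})=o(1)$
and $\Ot(N^{-1/2})=o(s)$ throughout. Note that $T=\Ot(1/s)$.

A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. An
event holds \emph{with overwhelming probability} (w.o.p.) if its
complement has negligible probability. Such bounds will be uniform in the
time, the locus and the state on which we condition, so polynomially many
of them can be combined. We write $\mathcal F_t$ for the history up to
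generation $t$, and $\E_t:=\E[\,\cdot\mid\mathcal F_t]$.

\subsection{Weighted frequencies and their dynamics}
\begin{definition}[The weighted population]
  If $g^1,\dots,g^N$ are the genotypes in generation $t$, let
  \[
    \mu_t:=\frac{\sum_je^{2z(g^j)}\delta_{g^j}}{\sum_je^{2z(g^j)}},\qquad
    P_i(t):=\mu_t(g_i),\qquad H_i(t):=P_i(t)(1-P_i(t)),
  \]
  and $v_t:=\sum_is_i^2H_i(t)$. In the step from $t$ to $t+1$, a locus is
  \emph{new} if its mutation arises in generation $t+1$, and \emph{old}
  if it arose earlier.
\end{definition}

The next proposition says that each $P_i$ moves like an allele frequency
in a population of size $Ne^{-4v_t}$. It is the only result of this
section that is needed later. We prove it in
Subsection~\ref{sub:proofP}.

\begin{proposition}[Dynamics of the weighted frequencies]\label{P:main}
  There is a stopping time $\sigma$, with $v_t\le\bar v$ for $t<\sigma$,
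  that has the following properties.
  \begin{enumerate}
  \item Fix $y\in[-4,4]$. W.o.p., $\sigma\le\tau_0T$ implies
    $v_\sigma>\bar v$, and for all $t<\sigma$,
    \begin{gather}
      v_{t+1}-v_t=O(s),\qquad \mu_{t+1}(z)-\mu_t(z)=v_t+\Ot(s),
      \label{eq:step}\\
      \log\mu_t(e^{yz})=y\mu_t(z)+\tfrac12y^2v_t+\Ot(\sqrt s).
      \label{eq:gauss}
    \end{gather}
  \end{enumerate}
  The other properties hold on $\{t<\sigma\}$, conditionally on
  $\mathcal F_t$. We write $H_i=H_i(t)$,
  $\delta_i:=P_i(t+1)-P_i(t)$ and $\kappa_i:=s^{1/4}+1_{\{H_i\le h\}}$.
  \begin{enumerate}\setcounter{enumi}{1}
  \item If $H_i>0$, then $H_i\ge\ell^{-3}/N$ and
    \begin{align}
      \delta_i&=\Ot\big(sH_i+\sqrt{H_i/N}\big)=\Ot(\kappa_iH_i)
      \quad\text{w.o.p.},\label{eq:size}\\
      \E_t[\delta_i]&=s_iH_i+\Ot(s\kappa_iH_i),\label{eq:mean}\\
      \E_t[\delta_i^2]&=e^{4v_t}H_i/N+\Ot(\kappa_iH_i/N+s^2H_i^2).
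      \label{eq:var}
    \end{align}
    If $H_i\le\ell h$, then also $\E_t[\delta_i^2]\ge\ell^{-4}H_i/N$.
  \item For $\mathcal F_t$-measurable $c_i\ge0$, indexed by the old loci,
    \[
      \E_t\Big[\Big(\sum_ic_i\delta_i\Big)^2\Big]
      =\Ot\Big(s^2\Big(\sum_ic_iH_i\Big)^2
      +\frac1N\sum_ic_i^2\Big(H_i+\frac1{Ns^2}\Big)\Big).
    \]
  \item W.o.p., $P_i(t+1)=\Ot(1/N)$ for all new $i$. For a function
    $0\le\psi\le N$, up to a negligible term,
    \[
      \E_t\Big[\sum_{i\text{ new}}\psi(a_i)P_i(t+1)\Big]
      =(1+O(s))\,U_t\int\psi\,d\nu.
    \]
  \end{enumerate}
\end{proposition}

\subsection{Regular generations and the law of a child}
We fix $t$ and write $\mu,P_i,H_i$ for $\mu_t,P_i(t),H_i(t)$. Define the
following functions of the old loci of a genotype:
\[
  \tg_i:=g_i-P_i,\qquad x:=(s_i\tg_i)_i,\qquad
  f_k:=\sum_is_ia_i^k(1-2P_i)^k\tg_i,\quad k=0,1,2.
\]
All of them have $\mu$-mean zero, and $f_0=z-\mu(z)$ in generation $t$.
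We use the Euclidean norm for $x$. Note that $\mu(|\tg_i|)=2H_i$ and
\begin{equation}\label{eq:square}
  \tg_i^2=H_i+(1-2P_i)\tg_i,\qquad |x|^2=v_t+sf_1.
\end{equation}
Put $H_i^*:=H_i+h$ and $h':=\ell^3/(Ns^2)$, so that $h\le h'\le1$.

\begin{definition}[Regular generation]
  Generation $t$ is \emph{regular} if
  \begin{itemize}
  \item[(R1)] $|f_k|\le\frac12\log\ell$ for all its individuals and
    $k=0,1,2$;
  \item[(R2)] $\mu(f_k^2)\le\log N$ for $k=0,1,2$;
  \item[(R3)] $\mu\big((\sum_ic_i\tg_i)^2\big)\le\ell\sum_ic_i^2(H_i+h')$
    for all real $(c_i)$;
  \item[(R4)] $|\mu(\tg_ix)|\le\ell^6s^{1/4}H_i^*$ and
    $|\mu(\tg_if_1)|\le\ell^7s^{1/4}H_i^*$ for all $i$.
  \end{itemize}
  It is \emph{good} if it is regular and $v_t\le\bar v$.
\end{definition}

Generation $0$ is good. Up to and including Lemma~\ref{l:step}, we assume
that generation $t$ is good and condition on $\mathcal F_t$. Let $G$ be
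the genotype of a child and $g,g'$ those of its parents. A prime on $x$,
$\tg_i$ or $f$ means evaluation at $g'$, and $d_i:=|g_i-g_i'|$. By
\eqref{eq:square} and (R1), $|x|\le C$ in generation $t$, and hence
$|x(G)|^2\le|x|^2+|x'|^2\le C$. Using also (R3), we have for all $g,g'$
in generation $t$
\begin{equation}\label{eq:dist}
  \sum_is_i^2d_i=2v_t+s(f_1+f_1')-2\langle x,x'\rangle\le C,\qquad
  \int\langle x,x'\rangle^2\mu(dg')\le C\ell s^2.
\end{equation}
We tilt the joint law of the child and its parents by setting
\[
  \xi:=\frac{e^{2z(G)}}{\E_t[e^{2z(G)}]},\qquad \pi(F):=\E_t[\xi F].
\]
Inside $\pi(\cdot)$, functions of a genotype are evaluated at $G$. Double
integrals are taken with respect to $\mu(dg)\mu(dg')$.

\begin{lemma}[Selection as biased segregation]\label{l:tilt}
  Under $\pi$, the parents have a density $\rho$ with respect to
  $\mu\otimes\mu$ that is proportional to $\prod_i(\cosh s_i)^{d_i}$.
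  Given the parents, the $G_i$ at old loci are independent with means
  $\frac12(g_i+g_i'+d_i\tanh s_i)$. Moreover $\rho\le C$, and for every
  $g$ in generation $t$,
  \begin{equation}\label{eq:rho}
    \bar\rho(g):=\int\rho\,\mu(dg')=1+\frac s2f_1(g)+O(\ell s^2),\qquad
    \int|\rho-1|\,\mu(dg')\le\ell s.
  \end{equation}
\end{lemma}

\begin{proof}
  The parents are drawn with weight $e^{z(g)+z(g')}$. Apart from an
  independent term due to mutation,
  $2z(G)=z(g)+z(g')+\sum_i\pm s_id_i$ with independent fair signs. After
  tilting, parents and signs therefore have weight
  $e^{2z(g)+2z(g')}\prod_ie^{\pm s_id_i}$. This gives the first two
  claims. By \eqref{eq:dist}, $\rho$ is proportional to $e^X$, where
  $X=\frac s2(f_1+f_1')-\langle x,x'\rangle+O(s^2)$. Here $|X|\le C$,
  $\int X\mu(dg')=\frac s2f_1+O(s^2)$ and
  $\int X^2\mu(dg')\le C\ell s^2$. Since $e^X=1+X+O(X^2)$, the
  normalising constant is $1+O(\ell s^2)$ and the bounds follow.
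\end{proof}

Let $f=\sum_ic_i\tg_i$ and $Q_f:=\sum_ic_i^2d_i$. Under $\pi$,
\begin{equation}\label{eq:dec}
  f(G)=\tfrac12(f+f')+R_f+\zeta_f,\qquad
  R_f:=\tfrac12\sum_ic_id_i\tanh s_i.
\end{equation}
Given the parents, $\zeta_f$ is centred with variance at most $Q_f$, and
by Hoeffding's lemma the mean of $e^{y\zeta_f}$ is at most
$e^{y^2Q_f}$. By Cauchy--Schwarz and \eqref{eq:dist}, $R_f^2\le CQ_f$.
Also $\iint\rho\,Q_f\le C\sum_ic_i^2H_i$, and $Q_{f_k}\le C$.

Under the untilted law, \eqref{eq:dec} holds with $R_f=0$. Let
$\|\cdot\|_p$ be the $L^p$-norm under $\E_t$. By (R1),
$\ell^{-1}\le\E_t[e^{2f_0(G)}]\le C\ell$, and for every $p\ge1$,
\begin{equation}\label{eq:xi}
  \|\xi\|_p+\|1/\xi\|_p\le C_p\ell^2,\qquad
  \|f_k(G)\|_p\le C_p\log N,\qquad
  \|e^{yf_k(G)}\|_p\le C_p\ell^{|y|/2}\quad(|y|\le4).
\end{equation}
In particular, $\ell^{-3}\le\xi\le\ell^3$ and $|f_k(G)|\le\log\ell$
w.o.p., under both laws.

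\begin{lemma}[Moments under $\pi$]\label{l:mom}
  Let $M(y):=\mu(e^{yf_0})$ and $D_i(y):=\mu(\tg_ie^{yf_0})/M(y)$. Then:
  \begin{itemize}
  \item[(a)] $\pi(\tg_i)=s_iH_i+\frac s2\mu(\tg_if_1)+O(\ell s^2H_i)
    =O(\ell sH_i)$.
  \item[(b)] $\pi(x)=O(s)$, $\pi(f_k)=O(1)$ and $\pi(f_0)=v_t+O(\ell s)$.
  \item[(c)] $\pi(f^2)\le\frac35\mu(f^2)+C\sum_ic_i^2H_i$ for
    $f=\sum_ic_i\tg_i$.
  \item[(d)] $\pi(\tg_iF)=\frac12\mu(\tg_iF)+O(\ell^2sH_i)$ for $F=x$ and
    for $F=f_1$.
  \item[(e)] $\pi(e^{yf_k})\le C_y\,\mu(e^{yf_k/2})^2$ for every real $y$.
  \item[(f)] For $|y|\le4$,
    \[
      \pi(e^{yf_0})=M(y/2)^2e^{(y+y^2/4)v_t}(1+\Ot(s)),\qquad
      \frac{\pi(\tg_ie^{yf_0})}{\pi(e^{yf_0})}=D_i(y/2)+\Ot(sH_i).
    \]
  \end{itemize}
\end{lemma}

\begin{proof}
  We have $d_i\le|\tg_i|+|\tg_i'|$ and $\iint d_i=2H_i$. By
  \eqref{eq:rho}, if an integrand is bounded by $B(|\tg_i|+|\tg_i'|)$,
  then replacing $\rho$ by $1$ changes its integral by $O(B\ell sH_i)$.

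  (a) This follows from
  $\pi(\tg_i)=\mu(\tg_i\bar\rho)+\frac12\tanh(s_i)\iint\rho\,d_i$,
  \eqref{eq:rho} and (R1).

  (b) By \eqref{eq:dec}, $\pi(f)=\mu(f(\bar\rho-1))+\iint\rho R_f$, and
  $|\bar\rho-1|\le s\log N$. For $f=f_k$ the first term is $O(\ell s)$,
  and $R_f=O(1)$. Moreover $\iint R_{f_0}=v_t+O(s^2)$. For
  $f=\langle e,x\rangle$ with $|e|=1$, (R3) gives
  $\mu(f^2)\le C\ell s^2$, so the first term is $O(\ell s^2)$. The second
  is bounded by $Cs^2\sum_i|e_i|H_i\le Cs^2(\sum_iH_i)^{1/2}\le Cs$.

  (c) By \eqref{eq:rho},
  $\iint\rho\,(f+f')^2/4\le(\frac12+\ell s)\mu(f^2)$. Now use
  \eqref{eq:dec} and $(p+q)^2\le1.1p^2+11q^2$.

  (d) Given the parents, the $\pi$-mean of $\tg_ix$ is
  $\frac14(\tg_i+\tg_i')(x+x')+O(s|\tg_i|+s|\tg_i'|)$. Replacing $\rho$
  by $1$ and integrating proves the claim for $x$. The conditional mean
  of $\tg_if_1$ is
  \[
    \tfrac14(\tg_i+\tg_i')(f_1+f_1')+\tfrac12(\tg_i+\tg_i')R_{f_1}
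    +O(sd_i\log N).
  \]
  Again replace $\rho$ by $1$. Since
  $\int d_j\,\mu(dg')=2H_j+(1-2P_j)\tg_j$, the integral
  $\int R_{f_1}\mu(dg')$ equals a constant plus $\frac s2f_2(g)+O(s^2)$.
  By (R1), the middle term therefore contributes $O(sH_i\log N)$.

  (e) Use \eqref{eq:dec}, $Q_{f_k}\le C$ and $\rho\le C$.

  (f) Given the parents, the $\pi$-mean of $e^{yf_0}$ is
  \[
    e^{y(f_0+f_0')/2}\prod_i
    \Big(\frac{\cosh((1+y/2)s_i)}{\cosh s_i}\Big)^{d_i}.
  \]
  The logarithm of the product is
  $\frac12(y+y^2/4)\sum_is_i^2d_i+O(s^2)$. By \eqref{eq:dist} and
  \eqref{eq:rho}, $\rho$ times the product equals
  $e^{(y+y^2/4)v_t}(1+r(g,g'))$, with $r$ symmetric and
  $\int|r|\mu(dg')\le C\ell s$. Since
  $\ell^{-1}\le e^{yf_0/2}\le\ell$, the first formula follows. After the
  further tilt by $e^{yf_0}$, the conditional mean of $\tg_i$ in the
  child is still $\frac12(\tg_i+\tg_i')+O(sd_i)$. This gives the second
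  formula.
\end{proof}

\subsection{Persistence of regularity}
A superscript $+$ refers to generation $t+1$. Its individuals
$G^1,\dots,G^N$ have weights $\xi_1,\dots,\xi_N$, and
\[
  \mu^+(F)=\frac1{NS}\sum_j\xi_jF(G^j),\qquad S:=\frac1N\sum_j\xi_j.
\]
We use two known inequalities. The first is Rosenthal's inequality in
Hilbert space \citep[Theorem 4.1]{Pi94}. For the average $\overline X$ of
$N$ independent copies of $X$ and $p\ge2$,
\begin{equation}\label{eq:ros}
  \|\overline X-\E X\|_p\le
  C_p\big(N^{-1/2}\|X\|_2+N^{-1+1/p}\|X\|_p\big),
\end{equation}
where $C_p$ depends only on $p$. The second is the matrix Chernoff bound
\citep[Theorem 1.1]{Tr12}. If the $A_j$ are independent positive
semidefinite $n\times n$ matrices with operator norms $\|A_j\|\le K$ and
$\|\sum_j\E A_j\|\le m$, then
\begin{equation}\label{eq:tropp}
  \Pb\Big(\Big\|\sum_jA_j\Big\|\ge(1+\omega)m\Big)\le
  ne^{-\omega^2m/(3K)},\qquad0<\omega\le1.
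\end{equation}

\begin{lemma}[Sampling error]\label{l:sample}
  Let $F$ be a scalar or vector valued function of the old loci with
  $\|F(G)\|_p\le C_pB$ for all $p$. W.o.p., $|S-1|\le\ell^3N^{-1/2}\le s$
  and
  \begin{align*}
    |\mu^+(F)-\pi(F)|&\le\ell^5BN^{-1/2},\\
    |\mu^+(\tg_iF)-\pi(\tg_iF)|&\le\ell^5B\big(\sqrt{H_i/N}+1/N\big)
    \le\ell^5Bs^{1/4}H_i^*.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $X=\xi F$ or $X=\xi\tg_iF$. By \eqref{eq:xi},
  $\|X\|_p\le C_p\ell^2B$. We have $\xi|F|^2\le\ell^3B^2$ w.o.p., and
  $\pi(\tg_i^2)\le2H_i$ by \eqref{eq:square} and Lemma~\ref{l:mom}(a).
  In the second case, therefore, $\|X\|_2^2\le2\ell^3B^2H_i+B^2/N$. By
  \eqref{eq:ros} with large $p$ and Markov's inequality, w.o.p.
  \[
    |\overline X-\E_tX|\le\ell^{1/2}\big(N^{-1/2}\|X\|_2+N^{-1}\ell^2B\big).
  \]
  Taking $X=\xi$ gives $|S-1|\le C\ell^{5/2}N^{-1/2}$. The claims follow
  from $\overline X/S-\E_tX=(\overline X-\E_tX-(S-1)\E_tX)/S$ and
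  $|\E_tX|\le\|X\|_2$. For the last inequality note that $1/N=h\sqrt s$.
\end{proof}

\begin{lemma}[One generation]\label{l:step}
  There is an event $\mathcal A_t\in\mathcal F_{t+1}$, which holds
  w.o.p., on which the following are true: $|S-1|\le s$; every child
  satisfies $\ell^{-3}\le\xi_j\le\ell^3$ and $|f_k^+-f_k|\le C$;
  \eqref{eq:step} holds; $|\delta_i|\le C\ell^5s^{1/4}H_i^*$ for all old
  $i$; and generation $t+1$ satisfies (R2)--(R4).
\end{lemma}

\begin{proof}
  All statements below hold w.o.p. The bounds on $S$ and $\xi_j$ are
  known. Lemmas~\ref{l:mom} and~\ref{l:sample} give the bound on
  $\delta_i=\mu^+(\tg_i)$, and
  \[
    \mu^+(x)=O(s),\quad \mu^+(f_k)=O(1),\quad
    \mu^+(f_0)=v_t+O(\ell s),\quad \mu^+(f_k^2)\le\tfrac35\log N+C.
  \]
  In particular $H_i+h$ and $H_i+h'$ change by factors $1+o(1)$.

  Each child has at most one new mutation, so
  $\sum_{i\text{ new}}|\tg_i^+|\le2$. Hence for every child
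  \begin{equation}\label{eq:plus}
    x^+=x+O(s),\qquad
    f_k^+=f_k-\mu^+(f_k)+\langle\Gamma_k,x^+\rangle+O(s).
  \end{equation}
  Here $\Gamma_k$ has the entries $a_i^k((1-2P_i^+)^k-(1-2P_i)^k)$ at old
  loci and vanishes at new loci. As $\mu^+(x)=(s_i\delta_i)_i$, we have
  $|\Gamma_k|\le C|\mu^+(x)|/s\le C$. Thus $|f_k^+-f_k|\le C$, and (R2)
  follows. By \eqref{eq:square},
  $v_{t+1}=v_t+s\mu^+(f_1)+O(s)$, and
  $\mu^+(z)-\mu(z)=\mu^+(f_0)+O(s)$. This proves \eqref{eq:step}.

  For (R3), let $Y_j:=(\tg_i(G^j)/\sqrt{H_i+h'})_{i\text{ old}}$ and
  $A_j:=N^{-1}\xi_j1_{\{\xi_j\le\ell^3\}}Y_jY_j^\top$. Since
  $|Y_j|^2\le C/(s^2h')=CN\ell^{-3}$, we have $\|A_j\|\le C$. By
  Lemma~\ref{l:mom}(c) and (R3), $\|\sum_j\E_tA_j\|\le0.7\ell$. So
  \eqref{eq:tropp} shows that, simultaneously for all $(c_i)$,
  \[
    \mathrm{Var}_{\mu^+}\Big(\sum_{i\text{ old}}c_ig_i\Big)
    \le0.8\,\ell\sum_{i\text{ old}}c_i^2(H_i^++h').
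  \]
  Distinct new mutations have distinct carriers and
  $P_i^+\le2\ell^3/N$. The variance of $\sum_{i\text{ new}}c_ig_i$ is
  therefore at most $2\sum_{i\text{ new}}c_i^2H_i^+$. With
  $(p+q)^2\le1.1p^2+11q^2$ we obtain (R3).

  For (R4), let $i$ be old. By \eqref{eq:plus}, Lemma~\ref{l:mom}(d) and
  Lemma~\ref{l:sample},
  \[
    \mu^+(\tg_i^+x^+)=\mu^+(\tg_ix)-\delta_i\mu^+(x)+O(sH_i^*)
    =\tfrac12\mu(\tg_ix)+O(\ell^5s^{1/4}H_i^*).
  \]
  This gives the first bound in (R4). Using it, we get the second from
  \begin{align*}
    \mu^+(\tg_i^+f_1^+)&=\mu^+(\tg_if_1)-\delta_i\mu^+(f_1)
    +\langle\Gamma_1,\mu^+(\tg_i^+x^+)\rangle+O(sH_i^*)\\
    &=\tfrac12\mu(\tg_if_1)+O(\ell^6s^{1/4}H_i^*).
  \end{align*}
  For new $i$, (R4) follows from $H_i^+\le2\ell^3h\sqrt s$, $|x^+|\le C$
  and $|f_1^+|\le\log\ell+C$.
\end{proof}

Condition (R1) needs an argument over many generations. Let $\sigma_0$ be
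the first generation that is not good.

\begin{lemma}[No extreme individuals]\label{l:reg}
  W.o.p., all generations $t\le\sigma_0\wedge\tau_0T$ are regular.
\end{lemma}

\begin{proof}
  Let $\mathcal B_t:=\{\sigma_0\ge t\}\cap\mathcal A_0\cap\dots\cap
  \mathcal A_{t-1}$. By Lemma~\ref{l:step}, it suffices to show that the
  probability that $\mathcal B_t$ occurs and (R1) fails at time $t$ is
  negligible. Fix $k$ and a real $y$, and put
  $e_t:=\E[\mu_t(e^{yf_k});\mathcal B_t]$, with $f_k$ taken at time $t$.
  On $\mathcal A_t$ we have
  $\mu^+(e^{yf_k^+})\le C_yN^{-1}\sum_j\xi_je^{yf_k(G^j)}$. So
  Lemma~\ref{l:mom}(e) gives
  \[
    e_{t+1}\le C_y\,\E[\mu_t(e^{yf_k/2})^2;\mathcal B_t,\ \sigma_0>t].
  \]
  Let $K:=(\log N)^{2/3}$. By (R2),
  $\mu_t(|f_k|>K)\le(\log N)^{-1/3}$, and by Cauchy--Schwarz,
  \[
    \mu_t(e^{yf_k/2})^2\le2e^{|y|K}+2(\log N)^{-1/3}\mu_t(e^{yf_k}).
  \]
  Hence $e_{t+1}\le N/2+e_t/2$ for large $N$, and $e_0=1$ gives
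  $e_t\le N$. On $\mathcal B_t$, every individual has $\mu_t$-weight at
  least $N^{-2}$. Applying the bound to $y$ and $-y$, the probability in
  question is at most $2N^3\ell^{-|y|/2}$. Since $y$ is arbitrary, it is
  negligible.
\end{proof}

The next proof iterates the halving of the argument that is familiar from
the infinitesimal model; see e.g.\ \cite{CGP19}.

\begin{lemma}[Gaussian background]\label{l:gauss}
  Fix $y\in[-4,4]$. W.o.p., for all $t\le\sigma_0\wedge\tau_0T$ and all
  $i$,
  \begin{equation}\label{eq:MD}
    \log M(y)=\tfrac12y^2v_t+\Ot(\sqrt s),\qquad
    D_i(y)=\Ot(s^{1/4}H_i^*).
  \end{equation}
\end{lemma}

\begin{proof}
  Put $K_t(y):=\log M(y)-\frac12y^2v_t$. By (R1) and Hoeffding's lemma,
  \begin{equation}\label{eq:crude}
    K_t(y)=\Ot(y^2),\qquad
    D_i(y)=\mu(\tg_i(e^{yf_0}-1))/M(y)=\Ot(|y|H_i).
  \end{equation}
  Every child has $z=\mu(z)+f_0+O(s)$. Hence Lemma~\ref{l:mom}(f),
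  Lemma~\ref{l:sample} and \eqref{eq:step} give, w.o.p.\ for
  $t<\sigma_0$,
  \[
    K_{t+1}(y)=2K_t(y/2)+\Ot(s),\qquad
    D_i^+(y)=D_i(y/2)+\Ot(s^{1/4}H_i^*).
  \]
  Choose $n$ with $s^{-1/2}\le2^n<2s^{-1/2}$. Apply these relations
  backwards in time with the arguments $y,y/2,\dots,y/2^{n-1}$, and then
  use \eqref{eq:crude} at $y/2^n$. For $K$ this yields
  $\Ot(2^{-n}+2^ns)=\Ot(\sqrt s)$. For $D_i$ it yields the claim because
  $n\le\log N$ and $H_i^*$ changes by at most a factor $2$ in $n$ steps.
  If the iteration reaches time $0$, or the birth of mutation $i$, we
  stop there and use $K_0=0$, or $D_i=\Ot(1/N)$, respectively.
\end{proof}

\subsection{Proof of Proposition~\ref{P:main}}\label{sub:proofP}
Let $\sigma$ be the first generation that is not good, or in which
\eqref{eq:MD} fails for $y=1$ or $y=-1$, with the constants of
Lemma~\ref{l:gauss}. Part 1 follows from
Lemmas~\ref{l:step}--\ref{l:gauss}. Now let $t<\sigma$.

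2. By (R1), every individual has weight at least $\ell^{-2}/N$. So
$H_i>0$ implies $H_i\ge\ell^{-3}/N$. Distinguishing $H_i>h$ from
$H_i\le h$, and using (R1), (R4), \eqref{eq:MD} and \eqref{eq:crude}, we
see that
\[
  \sqrt{H_i/N},\quad\mu(\tg_if_1)\quad\text{and}\quad D_i(1)
  \quad\text{are all }\Ot(\kappa_iH_i).
\]
Lemmas~\ref{l:mom}(a) and~\ref{l:sample} now give \eqref{eq:size}. Write
\[
  \delta_i=\pi(\tg_i)+A/S,\qquad
  A:=\frac1N\sum_j\xi_j\big(\tg_i(G^j)-\pi(\tg_i)\big).
\]
Then $|A/S|\le1$, $\E_tA=0$ and
\[
  N\E_t[A^2]=\pi\big(\xi(\tg_i-\pi(\tg_i))^2\big)
  =\pi(\xi\tg_i^2)+\Ot(sH_i).
\]
The $\pi$-variance of $\tg_i$ is $(1+o(1))H_i$, and
$\ell^{-3}\le\xi\le\ell^3$ w.o.p. So $N\E_t[A^2]$ lies between
$\frac12\ell^{-3}H_i$ and $2\ell^3H_i$. As $|S-1|\le s$ w.o.p.,
\[
  \E_t[A/S]=\E_t[A(1/S-1)]=\Ot(s\sqrt{H_i/N})=\Ot(s\kappa_iH_i).
\]
With Lemma~\ref{l:mom}(a) this proves \eqref{eq:mean}. It also gives
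$\E_t[\delta_i^2]=(1+O(s))\E_t[A^2]+\Ot(s^2H_i^2)$, which implies the
lower bound for $H_i\le\ell h$.

Since $\pi(1/\xi)=1$, we have $\xi=(1+O(s))\,\pi(e^{-2f_0})\,e^{2f_0(G)}$.
By \eqref{eq:square}, Lemma~\ref{l:mom}(f) and \eqref{eq:MD},
\[
  \pi(\xi\tg_i^2)=M(1)^2M(-1)^2e^{2v_t}
  \big(H_i+(1-2P_i)D_i(1)+\Ot(sH_i)\big)
  =e^{4v_t}H_i+\Ot(\kappa_iH_i).
\]
This proves \eqref{eq:var}.

3. With $f=\sum_ic_i\tg_i$ we have
$S\sum_ic_i\delta_i=N^{-1}\sum_j\xi_jf(G^j)$. Its second moment is at most
$\pi(f)^2+N^{-1}\pi(\xi f^2)$. Now use Lemma~\ref{l:mom}(a),(c) and (R3).
The events $\{S<1/2\}$ and $\{\xi>\ell^3\}$ contribute a negligible
multiple of $\sum_ic_i^2$.

4. A new mutation in child $j$ has $P_i^+=\xi_j/(NS)$. The mean of
$\xi_j$, given the outcome of the mutation step, is $1+O(s)$, and
$|S-1|\le s$ w.o.p. \qed

\section{Auxiliary results}\label{S:aux}
\subsection{A bound for very rare alleles}
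The errors in Proposition~\ref{P:main} are not small if $H_i\le h$. We
show that alleles spend little time at such low frequencies. Let
$W_t:=\sum_iP_i(t)1_{\{P_i(t)\le2h\}}$.

\begin{lemma}[Occupation of low frequencies]\label{l:rare}
  We have $\E\big[\sum_{t<\sigma\wedge\tau_0T}Ns^4W_t\big]=\Ot(\sqrt s)$.
\end{lemma}

\begin{proof}
  Let $\chi(p):=1-e^{-p/h}$ and $t<\sigma$. We omit negligible terms. If
  $0<P_i\le\ell h$, then $\delta_i/h=\Ot(s^{1/4})$ w.o.p.\ by
  \eqref{eq:size}. Hence
  \[
    \E_t[\chi(P_i+\delta_i)-\chi(P_i)]\le
    e^{-P_i/h}\Big(\frac{\E_t[\delta_i]}h-\frac{\E_t[\delta_i^2]}{3h^2}\Big)
    \le-\frac{P_ie^{-P_i/h}}{\ell^5Nh^2},
  \]
  by Proposition~\ref{P:main}.2 and $Nhs=\sqrt s$. If $P_i>\ell h$, then
  $P_i+\delta_i>\ell h/2$ w.o.p., so $\chi(P_i)$ changes negligibly. New
  loci add at most $2U_t/h$ to $\sum_i\chi(P_i)$ in mean. This sum starts
  at $0$ and is nonnegative. By optional stopping,
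  \[
    \E\Big[\sum_{t<\sigma\wedge\tau_0T}W_t\Big]
    \le C\ell^5Nh^2\cdot\frac{T}{Ns^2h}=\Ot(N^{-1}s^{-7/2}).\qedhere
  \]
\end{proof}

\subsection{A deterministic recursion}
Let
\begin{equation}\label{eq:Psi}
  \Psi(\beta):=\int_0^\infty e^{-\lambda}
  \frac{\lambda\beta}{1+\lambda\beta}\,d\lambda
  =\int_0^\infty(\lambda-1)e^{-\lambda}\log(1+\lambda\beta)\,d\lambda,
\end{equation}
where we integrated by parts. This function increases from $0$ to $1$ on
$[0,\infty)$. Define $\hat v_0:=0$ and recursively, for $0\le r\le t$,
\begin{align}
  \beta_r=\beta_r(t,a)&:=\frac1{2N}\sum_{k=r}^{t-1}e^{4\hat v_k+sa(t-k)},
  \notag\\
  \hat v_t&:=\int a^2\sum_{r<t}\theta(r/T)e^{-4\hat v_r}
  \big(\Psi(\beta_r)-\Psi(\beta_{r+1})\big)\,\nu(da).\label{eq:vhat}
\end{align}

\begin{lemma}[Convergence to the delay equation]\label{l:vhat}
  We have $0\le\hat v_t\le\bar v-1$. If $t/T\to\tau\notin\mathcal N$ as
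  $N\to\infty$, then $\hat v_t\to v(\tau)$.
\end{lemma}

\begin{proof}
  The weights $\Psi(\beta_r)-\Psi(\beta_{r+1})$ are nonnegative with sum
  at most $1$, which gives the bound. So $\beta_r$ is of exact order
  $(e^{sa(t-r)}-1)/(Ns)$. Since $e^{sT}=Ns$, it tends to $0$ if $(t-r)/T$
  has a limit below $1/a$, and to $\infty$ if the limit is above $1/a$.
  Place the weights at the points $r/T$. If $\tau>1/a$, they converge
  weakly to the unit mass at $\tau-1/a$. If $\tau<1/a$, their sum tends
  to $0$.

  We use induction on $\lfloor a_+\tau\rfloor$. The set of $a$ with
  $\tau-1/a\in\mathcal N$ is countable and contains no atom, so it is
  $\nu$-null. For every other $a$, the sum in \eqref{eq:vhat} tends to
  $\theta(\tau-1/a)e^{-4v(\tau-1/a)}$, because the induction hypothesis
  applies to every sequence with $r/T\to\tau-1/a$. Dominated convergence
  completes the proof.
\end{proof}

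\subsection{Results on the delay equation}
In this subsection $\theta>0$ is constant and $\varphi(x):=\theta e^{-4x}$.

\begin{lemma}[Orbits of $\varphi$]\label{l:map}
  If $\theta\le e/4$, every orbit of $\varphi$ in $[0,\infty)$ tends to
  $v_*$. If $\theta>e/4$, then \eqref{eq:b} has a unique solution $b>0$,
  and every orbit not started at $v_*$ tends to the two-cycle
  $v_\pm=\frac b4(\coth b\pm1)$.
\end{lemma}

\begin{proof}
  A two-cycle $v_-<v_+$ satisfies $\log(v_+/v_-)=4(v_+-v_-)$. Call this
  number $2b$. Then $4v_\pm=be^{\pm b}/\sinh b=b(\coth b\pm1)$, and the
  remaining condition $\theta=v_+e^{4v_-}$ is \eqref{eq:b}. The left side
  of \eqref{eq:b} has logarithmic derivative $1/b-b/\sinh^2b>0$ and runs
  from $e$ to $\infty$. So there is exactly one two-cycle if
  $\theta>e/4$, and none otherwise.

  As $\varphi\circ\varphi$ is increasing and bounded, the even and the
  odd iterates converge, and $\varphi$ exchanges their limits. If
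  $\theta>e/4$, then $|\varphi'(v_*)|=4v_*>1$. Since $\varphi$ is
  injective, only the constant orbit then tends to $v_*$.
\end{proof}

\begin{lemma}[Square waves for large $\theta$]\label{l:wave}
  Let $\nu$ be as in Theorem~\ref{T3}.2, and set $\tau_1:=1/a_+$,
  $\tau_2:=1/a_-$ and $q(\tau):=e^{-4v(\tau)}1_{\{\tau\ge0\}}$. As
  $\theta\to\infty$, the lower and upper limits of
  $\frac1\tau\int_0^\tau q(r)dr$ for $\tau\to\infty$ both tend to
  $\tau_1/(\tau_1+\tau_2)$.
\end{lemma}

\begin{proof}
  In this proof, constants do not depend on $\theta$. Let $\gamma$ be the
  density of $1/a$ under $a^2\nu(da)$. It is positive and Lipschitz on
  $[\tau_1,\tau_2]$, and
  $v(\tau)=\theta\int_{\tau_1}^{\tau_2}\gamma(u)q(\tau-u)du$. We call
  $[\tau-\tau_2,\tau-\tau_1]$ the \emph{window} of $\tau$. The function
  $v$ is Lipschitz, and almost everywhere
  \begin{equation}\label{eq:vprime}
    \frac{v'(\tau)}\theta=\gamma(\tau_1)q(\tau-\tau_1)
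    -\gamma(\tau_2)q(\tau-\tau_2)
    +\int_{\tau_1}^{\tau_2}\gamma'(u)q(\tau-u)\,du.
  \end{equation}
  Fix a small $\omega>0$, and then take $\theta$ large. Put
  $L:=\log\theta$ and $c_0:=\frac14\min\gamma$. Call a time \emph{open}
  if $q\ge e^{-4/L}$ there, and \emph{closed} if $q\le\theta^{-2}$. For
  nonnegative times this means $v\le1/L$ and $v\ge L/2$, respectively.

  A \emph{switch} is an interval of length at most $\omega$ on which $v$
  passes monotonically between $1/L$ and $L/2$, with $|v'|\ge c_0v$. Its
  \emph{centre} is the point where $v=L/4$. We also count $\{0\}$ as a
  switch, with centre $0$. There is $c=c(\omega)>0$ with the following
  property. At distance at least $\omega/4$ from the centre, within the
  switch and the adjoining closed and open stretches,
  \begin{equation}\label{eq:sharp}
    q\le\theta^{-1-c}\ \text{ on the closed side},\qquad
    q\ge\theta^{-1+c}\ \text{ on the open side}.
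  \end{equation}

  Suppose that $J$ is a switch with centre $m$ such that
  \begin{equation}\label{eq:H}
    \begin{gathered}
      \text{all times in }[m-\tau_2+2\omega,\min J)\text{ are closed},\\
      \text{all times in }[\max J,m+\tau_1-\omega/4]\text{ are open}.
    \end{gathered}
  \end{equation}
  This holds for $J=\{0\}$. We follow the solution through one cycle.

  \emph{Closing.} Let $I:=[m+\tau_1-\omega/4,m+\tau_1+\omega/2]$. By
  \eqref{eq:sharp}, $v\le\theta^{-c}$ at the left end of $I$ and
  $v\ge c_0\omega\theta^c>L/2$ at the right end. Let $\tau\in I$ with
  $v(\tau)\ge1/(2L)$, and let $\bar q$ be the supremum of $q$ on its
  window. Then $\bar q\ge v(\tau)/\theta\ge1/(2L\theta)$. Since $q$
  increases on $J$, \eqref{eq:H} gives $q(\tau-\tau_1)\ge\bar q/2$.
  Outside the last $2\omega$ time units of the window,
  $q\le\theta^{-2}\le2L\bar q/\theta$. By \eqref{eq:vprime},
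  \[
    v'(\tau)\ge\theta\bar q\big(\tfrac12\gamma(\tau_1)-C\omega-CL/\theta\big)
    \ge c_0v(\tau).
  \]
  So $I$ consists of open times, a switch $J'$ with some centre $m'$, and
  closed times, in this order.

  \emph{Closed phase.} If $\max I\le\tau\le m'+\tau_2-\omega/2$, the
  window of $\tau$ overlaps $[m+\omega/4,m'-\omega/4]$ in length at least
  $\omega/4$. By \eqref{eq:sharp}, $\tau$ is closed.

  \emph{Opening.} Let $I':=[m'+\tau_2-\omega/2,m'+\tau_2+\omega/4]$. For
  $\tau\in I'$, the window consists of closed times, except within
  $2\omega$ of its left end, where $J'$ lies. The closing argument
  applies with time reversed, and now the term
  $-\gamma(\tau_2)q(\tau-\tau_2)$ dominates in \eqref{eq:vprime}. So $I'$
  consists of closed times, a switch $J''$ with some centre $m''$, and
  open times, in this order.

  \emph{Open phase.} If $\max I'\le\tau\le m''+\tau_1-\omega/4$, the
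  window lies in $[m'+\omega/4,m''-\omega/4]$. Then
  $v(\tau)\le\theta^{-c}$, so $\tau$ is open.

  Hence $J''$ satisfies \eqref{eq:H}, and the cycle repeats forever. Each
  cycle has length $\tau_1+\tau_2+O(\omega)$, and the integral of $q$
  over it is $\tau_1+O(\omega+1/L)$. Let $\theta\to\infty$ and then
  $\omega\to0$.
\end{proof}

\section{Proof of Theorems~\ref{T1}, \ref{T2} and~\ref{T3}}\label{S:proofs}
\subsection{A law of large numbers for the variance}
\begin{proposition}[$v_t$ is close to $\hat v_t$]\label{P:LLN}
  If $\varepsilon$ is small enough, then
  $\mathcal E_t:=\E[|v_t-\hat v_t|;\,t<\sigma]\le s^{1/5}$ for all
  $t\le\tau_0T$, and $\Pb(\sigma\le\tau_0T)\to0$.
\end{proposition}

\begin{proof}
  \emph{Step 1: Test functions.} Fix $t$. For $\lambda>0$ and $r\le t$
  let
  \[
    u_r(a):=\frac{\lambda e^{sa(t-r)}}{1+\lambda\beta_r(t,a)},
    \quad\text{so that}\quad u_t=\lambda,\qquad
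    \frac1{u_r}=\frac{e^{-sa}}{u_{r+1}}+\frac{e^{4\hat v_r}}{2N}.
  \]
  This choice is modelled on the number of lines in the ancestral
  selection graph of \cite{KN97}, with branching rate $sa$ and
  coalescence rate $e^{4\hat v_r}/N$. Put
  \[
    Y_i:=\frac{P_i}{1-P_i},\quad Z_i(r):=u_r(a_i)Y_i(r),\quad
    \phi_i(r):=1-e^{-Z_i(r)},\quad
    \Phi_r^\lambda:=\sum_is_i^2\phi_i(r),
  \]
  with $\phi_i=1$ if $P_i=1$, and
  \[
    I_r^\lambda:=\sum_{k<r}\theta(k/T)e^{-4\hat v_k}
    \int a^2\log\frac{1+\lambda\beta_k}{1+\lambda\beta_{k+1}}\,\nu(da).
  \]
  We have
  $\int_0^\infty(\lambda-1)e^{-\lambda}(1-e^{-\lambda Y_i})d\lambda
  =Y_i/(1+Y_i)^2=H_i$. With \eqref{eq:Psi} and \eqref{eq:vhat},
  \begin{equation}\label{eq:repr}
    v_t-\hat v_t=\int_0^\infty(\lambda-1)e^{-\lambda}
    (\Phi_t^\lambda-I_t^\lambda)\,d\lambda.
  \end{equation}
  In Steps 2 and 3, let $\sqrt s\le\lambda\le\ell$ and
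  $r<\sigma\wedge t$, and drop the superscript $\lambda$. By backward
  induction $\lambda\le u_r\le CNs$, and therefore
  \begin{equation}\label{eq:u}
    \frac{u_{r+1}}{u_r}=1-sa+\frac{e^{4\hat v_r}u_r}{2N}+O(s^2),\qquad
    \frac{e^{4\hat v_r}u_r}{2N}=(1+O(s))
    \log\frac{1+\lambda\beta_r}{1+\lambda\beta_{r+1}}.
  \end{equation}
  In particular $I_{r+1}-I_r=O(s)$ and $I_t=O(\log N)$.

  \emph{Step 2: One locus.} Consider a locus with $H_i(r)>0$; the other
  old loci do not change. We drop the index $i$, write $u=u_r(a_i)$, and
  mark time $r+1$ by $+$.

  Suppose that $Z>\ell$, that is, $P>p_0:=\ell/(u+\ell)$. Both $p_0$ and
  $1-p_0$ exceed $1/(Ns)$. By \eqref{eq:size},
  $\delta=o(H+1/(Ns))$ w.o.p. Hence $P^+\ge(1-o(1))p_0$ and
  $1-P^+\le(1+o(1))(1-p_0)$. So $Z^+>\ell/2$, and $\phi$ changes
  negligibly.

  Now suppose that $Z\le\ell$. Then $Y\le\ell/\sqrt s$, so $H\le h$
  implies $P\le2h$. Since $1/N\le s^2$,
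  \begin{equation}\label{eq:ZNH}
    \frac Z{NH}=\frac{u(1+Y)^2}N=\frac uN+\frac{Z(2+Y)}N
    =\frac uN+\Ot(s^{3/2})=O(s).
  \end{equation}
  Let $X:=\delta/H$. By \eqref{eq:size} and $P/H=1+Y$, w.o.p.
  \[
    X=\Ot(\kappa),\qquad ZX^2=\Ot(s),\qquad PX^2=\Ot(s^{3/2}).
  \]
  Thus $Y^+/Y=1+X/(1-PX)=1+X+\Ot(s^{3/2})$, and by \eqref{eq:u},
  \[
    Z^+-Z=Z\Big(X-s_i+\frac{e^{4\hat v_r}u}{2N}+\Ot(s\kappa)\Big).
  \]
  In particular $(Z^+-Z)^2=\Ot(sZ)$. A Taylor expansion gives, w.o.p.,
  \begin{equation}\label{eq:phi}
    \phi^+-\phi=Ze^{-Z}\Big(X-s_i-\frac12ZX^2+\frac{e^{4\hat v_r}u}{2N}
    +\Ot(s\kappa)\Big).
  \end{equation}
  As $0\le\phi\le1$ and $|X|\le N^2$, the exceptional event contributes
  negligibly to expectations. By \eqref{eq:mean}, \eqref{eq:var} and
  \eqref{eq:ZNH}, up to a negligible term,
  \begin{equation}\label{eq:Ephi}
    \E_r[\phi^+-\phi]=Ze^{-Z}\Big(\frac u{2N}
    \big(e^{4\hat v_r}-e^{4v_r}\big)+\Ot(s\kappa)\Big).
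  \end{equation}

  \emph{Step 3: The sum over loci.} By Proposition~\ref{P:main}.4, a new
  locus has $\phi_i(r+1)=(1+\Ot(s))u_r(a_i)P_i(r+1)=\Ot(s)$ w.o.p. By the
  same statement and \eqref{eq:u}, the new loci contribute
  $I_{r+1}-I_r+\Ot(s^2)$ to $\E_r[\Phi_{r+1}]$. For the old loci we sum
  \eqref{eq:Ephi}. We use $Ze^{-Z}\le\phi$, and $Z\le CNsP$ if $P\le2h$.
  With $\bar u_r:=\max_au_r(a)$, this gives
  \begin{equation}\label{eq:drift}
    \E_r[\Phi_{r+1}-\Phi_r]=I_{r+1}-I_r+\Ot\Big(s^2+
    \Big(s^{5/4}+\frac{\bar u_r}N|v_r-\hat v_r|\Big)\Phi_r+Ns^4W_r\Big).
  \end{equation}
  W.o.p.\ there are $O(s^{-2})$ new loci, so they add $\Ot(s)$ to $\Phi$.
  By \eqref{eq:phi}, w.o.p.
  \[
    \Phi_{r+1}-\Phi_r=\sum_{i:\,0<Z_i\le\ell}c_i\delta_i+\Ot(s(1+\Phi_r)),
    \qquad c_i:=\frac{s_i^2Z_ie^{-Z_i}}{H_i}.
  \]
  Here $\sum_ic_iH_i\le\Phi_r$, and $c_i\le CNs^3$ by \eqref{eq:ZNH}. We
  apply Proposition~\ref{P:main}.3 and bound its second term. If $H_i>h$,
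  then $1/(Ns^2)\le s^{-3/2}H_i$, so these loci contribute
  $O(s^{3/2}\Phi_r)$. There are at most $\ell^3NW_r$ other loci in the
  sum, and each contributes $O(s^4)$. Hence
  \begin{equation}\label{eq:qv}
    \E_r[(\Phi_{r+1}-\Phi_r)^2]
    =\Ot\big(s^{3/2}(1+\Phi_r)^2+Ns^4W_r\big).
  \end{equation}

  \emph{Step 4: Induction over epochs.} Let
  $\sigma':=t\wedge\sigma\wedge\inf\{r:\Phi_r^\ell>\ell\}$. Since
  $\Phi_r^\lambda$ increases with $\lambda$, we have
  $\Phi_r^\lambda\le\ell$ for $r<\sigma'$ and $\lambda\le\ell$. If
  $t-r<T/(2a_+)$, then $\bar u_r\le\ell\sqrt{Ns}$, so
  $\bar u_r/N\le\ell s^{3/2}$. For all other $r$ we use
  $\bar u_r/N\le Cs$. Split $\Phi^\lambda-I^\lambda$, stopped at
  $\sigma'$, into its predictable and martingale parts. By
  \eqref{eq:drift}, \eqref{eq:qv} and Lemma~\ref{l:rare}, uniformly in
  $\lambda\in[\sqrt s,\ell]$,
  \begin{equation}\label{eq:PhiI}
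    \E|\Phi_{\sigma'}^\lambda-I_{\sigma'}^\lambda|=\Ot(B_t),\qquad
    B_t:=s^{1/4}+\max_{r\le t-T/(2a_+)}\mathcal E_r,
  \end{equation}
  where an empty maximum is $0$.

  Taking $\lambda=\ell$ and using $I_t^\ell=O(\log N)$, we get
  $\Pb(\Phi^\ell_{\sigma'}>\ell)=\Ot(B_t)$. This event contributes
  $\Ot(B_t)$ to $\mathcal E_t$. On the rest of $\{t<\sigma\}$ we have
  $\sigma'=t$ and $\Phi_t^\ell\le\ell$. Both $\Phi_t^\lambda$ and
  $I_t^\lambda$ are nonnegative, increasing and concave in $\lambda$, so
  there they are at most $\max(\ell,\lambda)$. The values
  $\lambda\notin[\sqrt s,\ell]$ thus contribute $\Ot(\sqrt s)$ to
  \eqref{eq:repr}, and \eqref{eq:PhiI} covers the other values. We
  conclude that
  \[
    \mathcal E_t\le\ell^k\Big(s^{1/4}
    +\max_{r\le t-T/(2a_+)}\mathcal E_r\Big)
  \]
  with $k$ independent of $\varepsilon$. Iterating gives
  $\mathcal E_t\le(2\ell^k)^{2a_+\tau_0+1}s^{1/4}$, which is at most
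  $s^{1/5}$ for small $\varepsilon$.

  Finally, suppose that $\sigma\le\tau_0T$. Outside a negligible event,
  $v_t$ then climbs from $0$ to above $\bar v$ in steps of size $O(s)$,
  by Proposition~\ref{P:main}.1. Since $\hat v_t\le\bar v-1$, this forces
  $\sum_{t<\sigma}|v_t-\hat v_t|\ge c/s$. By Markov's inequality, the
  probability of this is $O(sT\cdot s^{1/5})=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Take $\tau_0=\tau+1$. By Proposition~\ref{P:LLN}, $\sigma>\tau_0T$ with
probability tending to one. The uniform distribution on generation $t$ is
$\mu_t$ tilted by $e^{-2z}$. So for fixed $|y|\le2$, \eqref{eq:gauss}
gives, uniformly in $t\le\tau_0T$,
\begin{equation}\label{eq:final}
  \log\frac1N\sum_je^{yz(g^j)}
  =\log\frac{\mu_t(e^{(y-2)z})}{\mu_t(e^{-2z})}
  =y(\mu_t(z)-2v_t)+\tfrac12y^2v_t+o(1).
\end{equation}
For $y=1$ this reads $\log\overline w_t=\mu_t(z)-\frac32v_t+o(1)$. By
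\eqref{eq:step}, $\Delta_t=v_t+o(1)$ uniformly in $t\le\tau T$.
Proposition~\ref{P:LLN} and Lemma~\ref{l:vhat} now give
$\Delta_{\lfloor\tau T\rfloor}\to v(\tau)$ for $\tau\notin\mathcal N$.
With dominated convergence they also give, in probability,
\[
  \frac1T\log\overline w_{\lfloor\tau T\rfloor}
  =\frac1T\sum_{t<\lfloor\tau T\rfloor}\hat v_t+o(1)
  \to\int_0^\tau v(r)\,dr.
\]
Finally let $\tau\notin\mathcal N$ and $t=\lfloor\tau T\rfloor$. By
\eqref{eq:final}, the empirical moment generating function of
$z-\mu_t(z)+2v_t$ converges in probability to $e^{y^2v(\tau)/2}$ for each
$|y|\le2$. Every subsequence has a further subsequence along which this
holds almost surely for all rational such $y$. Along it, the variance
converges to $v(\tau)$. \qed

\subsection{Proof of Theorem~\ref{T2}}
By \eqref{eq:delay}, $v$ equals the $n$-th iterate $\varphi^n(0)$ on
$[n,n+1)$. The even iterates lie below $v_*$ and the odd ones above. So
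Lemma~\ref{l:map} gives the limits of $v$, and for $\theta>e/4$ the
average speed is $V=\frac12(v_-+v_+)=\frac b4\coth b$. By \eqref{eq:b},
$Ve^{4V}=\theta\cosh b>\theta$, so $V>v_*$. As $\theta\to\infty$,
\eqref{eq:b} gives $b\sim2\theta$, and hence $V\sim\theta/2$. \qed

\subsection{Proof of Theorem~\ref{T3}}
Integrating \eqref{eq:delay} gives, for fixed $\theta$ and
$\tau\to\infty$,
\[
  \frac1\tau\int_0^\tau v(r)\,dr
  =\frac\theta\tau\int_0^\tau e^{-4v(r)}\,dr+O(1/\tau).
\]
Together with Lemma~\ref{l:wave} this proves part 2, because
$\tau_1/(\tau_1+\tau_2)=a_-/(a_-+a_+)$. By Jensen's inequality it also
gives $\underline V\ge\varphi(\underline V)$, that is,
$\underline V\ge v_*$.

Let $m\le m'$ be the lower and upper limits of $v(\tau)$ as
$\tau\to\infty$. Since $\varphi$ is decreasing, \eqref{eq:delay} gives
$m'\le\varphi(m)$ and $m\ge\varphi(m')$. Hence
$\varphi^{2n}(m)\le m\le m'\le\varphi^{2n}(m')$ for all $n$. If
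$\theta\le e/4$, both outer terms tend to $v_*$ by Lemma~\ref{l:map}, so
$v(\tau)\to v_*$. \qed

\end{document}
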